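\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,bm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\dd}{\mathrm d}
\newcommand{\bl}{{\bm\lambda}}
\newcommand{\bz}{{\bm\zeta}}
\newcommand{\bI}{{\bm I}}
\newcommand{\Sy}{\mathsf S}
\newcommand{\W}{\mathsf W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\tp}{\tilde\phi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
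\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Level-3 large deviations for the 2D Navier--Stokes system in a bounded domain with more than half of the modes forced}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes system with no-slip condition in a smooth bounded planar domain, driven by a white-in-time noise that is diagonal in the Stokes eigenbasis. Zhao proved a level-3 large deviations principle (LDP), governed by the Donsker--Varadhan entropy, when every mode is forced. We prove it whenever the forced modes have upper density greater than $1/2$. They may be chosen in any way, and no low mode need be among them. The constant $1/2$ is optimal: in the disc, the LDP fails for a set of modes of density $1/2$. We also show that the LDP holds for almost every random set of modes of any given positive density. The proof combines a rank estimate at high frequencies, a saturation argument based on potential flows, and a shadowing argument for stationary processes of finite entropy.
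\end{abstract}

\tableofcontents

\section{Introduction}

Let $D\subset\R^2$ be a bounded connected open set with $C^\infty$ boundary. This paper concerns the large deviations principle (LDP) of Donsker--Varadhan type for the system
\[
\partial_tu+(u\cdot\nabla)u-\nu\Delta u+\nabla p=h+\eta,\qquad \diver u=0,\qquad u|_{\partial D}=0,
\]
when the random force $\eta$ leaves many Stokes modes untouched. After rescaling $u$ and $t$, we may take $\nu=1$. Let $H$ be the space of divergence-free fields in $L^2(D;\R^2)$ tangent to $\partial D$, with the $L^2$ inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. Let $\Pi$ be the orthogonal projection onto $H$, and put $L=-\Pi\Delta$ and $B(u)=\Pi(u\cdot\nabla)u$. The system becomes
\begin{equation}\label{NS}
\partial_tu+Lu+B(u)=h+\eta .
\end{equation}
We fix $h\in H$ and an orthonormal basis $\{e_j\}$ of eigenfunctions of $L$, with eigenvalues $\alpha_1\le\alpha_2\le\cdots$. The noise is
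\begin{equation}\label{noise}
\eta=\partial_t\sum_{j\ge1}b_j\beta_j(t)e_j,\qquad \sum_{j\ge1}\alpha_jb_j^2<\infty,
\end{equation}
where the $\beta_j$ are independent standard Brownian motions. The set of \emph{forced modes} is $J:=\{j\ge1: b_j\ne0\}$.

\subsection{Main results}

Equation \eqref{NS} defines a Markov family $(u_t,\PP_u)$ in $H$. We write $\PP_\sigma$ for its law when $u_0$ has law $\sigma$, and set
\[
\Lambda(\gamma,M):=\Big\{\sigma\in\cP(H):\int_He^{\gamma\|u\|^2}\sigma(\dd u)\le M\Big\},\qquad\gamma>0,\ M>1.
\]
Give $X:=C([0,\infty);H)$ the topology of locally uniform convergence, and let $\theta_s$ be the time shift on $X$. The level-3 empirical measures are
\[
\bz_t:=\frac1t\int_0^t\delta_{\theta_su}\,\dd s\in\cP(X).
\]
A shift-invariant $\bl\in\cP(X)$ extends to paths indexed by $\R$. Let $\bl(u_{(-\infty,0]},\cdot)$ be its conditional law given the past, and let $\pi^*_{[0,1]}$ denote restriction of a law to the interval $[0,1]$. The \emph{Donsker--Varadhan entropy} is
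\begin{equation}\label{DV}
\bI(\bl):=\int\ent\Big(\pi_{[0,1]}^*\bl(u_{(-\infty,0]},\cdot)\,\Big|\,\pi^*_{[0,1]}\PP_{u_0}\Big)\,\bl(\dd u),
\end{equation}
and $\bI(\bl):=+\infty$ if $\bl$ is not shift-invariant.

We measure the size of $J$ by P\'olya's maximal density
\[
\bar d(J):=\sup_{0\le\theta<1}\ \limsup_{n\to\infty}\frac{\#\{j\in J:\theta n<j\le n\}}{(1-\theta)n}.
\]
It is at least the usual upper density, and it equals the natural density when the latter exists.

\begin{theorem}\label{MT1}
Suppose that $h\in H$, that \eqref{noise} holds, and that $\bar d(J)>1/2$. Then $\{\bz_t\}$ satisfies the LDP with the good rate function \eqref{DV}, uniformly in $\sigma\in\Lambda(\gamma,M)$. That is, for closed $\bm F$ and open $\bm G$ in $\cP(X)$,
\begin{align}
\limsup_{t\to\infty}\frac1t\log\sup_{\sigma\in\Lambda(\gamma,M)}\PP_\sigma\{\bz_t\in\bm F\}&\le-\inf_{\bm F}\bI,\label{UB}\\
\liminf_{t\to\infty}\frac1t\log\inf_{\sigma\in\Lambda(\gamma,M)}\PP_\sigma\{\bz_t\in\bm G\}&\ge-\inf_{\bm G}\bI.\label{LB}
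\end{align}
\end{theorem}

By contraction, uniform LDPs follow for the occupation measures $\zeta_t=t^{-1}\int_0^t\delta_{u_s}\dd s$ and for the empirical measures of trajectories of fixed length.

The case $J=\{1,2,\dots\}$, $h\in H\cap H^1_0$ is the main theorem of Zhao \cite{Zha25}. Theorem~\ref{MT1} allows one to switch off any finite number of modes, or every third mode. It also applies if only the bands $n_l<j\le1.01\,n_l$ are forced, however fast $n_l$ tends to infinity. The hypothesis does not involve the domain, the viscosity, the force $h$ or the size of the non-zero $b_j$.

The constant $1/2$ cannot be lowered, and the inequality must be strict.

\begin{theorem}\label{MT2}
Let $D$ be the unit disc, let $h=0$, and let $\{e_j\}$ be the eigenbasis given by separation of variables. Suppose that \eqref{noise} holds and that $J$ consists of the modes with even angular number. Then $J$ has natural density $1/2$, and the lower bound with rate function $\bI$ fails for $\sigma=\delta_0$. Moreover, neither $\{\bz_t\}$ nor $\{\zeta_t\}$ satisfies an LDP uniformly in $\sigma\in\Lambda(\gamma,M)$, whatever the rate function.
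\end{theorem}

Sets of this kind are exceptional.

\begin{theorem}\label{MT3}
Fix $D$, the basis $\{e_j\}$ and $p\in(0,1]$. Choose $J$ by including each index independently with probability $p$. For almost every $J$, the conclusion of Theorem~\ref{MT1} holds for all $h\in H$ and all noises \eqref{noise} whose set of forced modes is $J$.
\end{theorem}

These results determine the best density condition valid in all domains. They do not classify the sets with $\bar d(J)\le1/2$ in a given domain, and they do not cover finite sets $J$.

\subsection{Literature review and scheme of the proof}

The level-3 theory for Markov processes goes back to Donsker and Varadhan \cite{DV83}. For the Navier--Stokes system, Gourcy \cite{Gou07} proved a level-2 LDP with noise that is rough in space. Jak\v si\'c, Nersesyan, Pillet and Shirikyan \cite{JNPS15,JNPS18,JNPS21} treated smooth kicks and bounded noises by means of Kifer's criterion and Feynman--Kac semigroups. Nersesyan \cite{Ner19} extended this approach to non-degenerate white noise at level 2. The work closest to ours is \cite{Zha25}, which reaches level 3, identifies the rate function and allows no-slip walls.

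For degenerate white noise on the torus, a level-2 LDP is due to Nersesyan, Peng and Xu \cite{NPX23}; see also \cite{LL23} and, for the Boussinesq system, \cite{WHZ26}. Ergodicity on the three-dimensional torus with finitely many unforced modes is studied in \cite{RX11}. These results rest on explicit formulas for the interaction of Fourier modes, as in \cite{AS05,HM06}. No such formulas exist in a general domain. There, the classical mixing results require all sufficiently low modes to be forced \cite{KS12}, and the recent works \cite{LXZ26,Loc26} deal with noise localized in space.

We do not use Feynman--Kac semigroups or mixing. The upper bound holds for every noise. We derive the lower bound from two control properties: approximate controllability of \eqref{NS}, and almost sure approximate controllability of its linearization. A stationary process of finite entropy can then be shadowed from any initial state at subexponential cost. The entropy argument is that of \cite{DV83}. The idea of compensating a change of initial state by a shift of the noise comes from \cite{HM06,Shi15,KNS20}.

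The main task is to prove the two control properties with no information on individual eigenfunctions. We use the oscillating controls of Agrachev and Sarychev \cite{AS05} for the first, and a quadratic variation argument in the spirit of Mattingly and Pardoux \cite{MP06} for the second. In both cases an obstruction gives a field $\phi\neq0$ whose strain $\Sy\phi$ defines a non-negative quadratic form on the span of the forced modes. Such obstructions are excluded in three steps.

First, the diagonal entries of this form are small on average, so the form is negligible on the forced modes. A form that vanishes on a subspace of relative dimension $\delta$ has relative rank at most $2(1-\delta)$. This is less than one exactly when $\delta>1/2$. Since the forced modes are invariant under $e^{itL}$, the rank bound can be transported along rays. It follows that $\Sy\phi$ vanishes on a family of segments of positive measure.

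Second, these segments contain a grid on which $\phi$ is a rigid motion. The grid may be nowhere dense, but it carries the gradient of a Lipschitz cut-off function. This allows us to use it in place of an open set.

Third, for the linearized system we conclude by unique continuation, as in Fabre and Lebeau \cite{FL96}. For the nonlinear system we use the cut-off to produce potential flows that can be generated by the control. Two brackets with these flows, and a density argument on the Schottky double of $D$, force $\phi=0$.

\subsection*{Structure of the paper}
Section~\ref{sHF} constructs the grid. Sections~\ref{sAC} and~\ref{sLC} prove the two control properties. Theorems~\ref{MT1} and~\ref{MT3} are proved in Section~\ref{sLDP}, and Theorem~\ref{MT2} in Section~\ref{sCE}. The Appendix contains a priori estimates, properties of the entropy and a unique continuation lemma.

\subsection*{Notation}
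\begin{itemize}
\item $\cP(Y)$ is the space of Borel probability measures on a Polish space $Y$, with the weak topology. $\ent$ is relative entropy, and $|\cdot|$ also denotes Lebesgue measure.
\item $U:=H\cap H_0^1$ has the norm $\|u\|_1=\|\nabla u\|$ and dual $U^*$. We write $L^4_\sigma:=H\cap L^4$ and $\cD:=H\cap C_c^\infty(D)$. The space $H_J$ consists of the finite linear combinations of the $e_j$, $j\in J$.
\item $a^\perp=(-a_2,a_1)$, $a\wedge c=a^\perp\cdot c$, $\curl a=\partial_1a_2-\partial_2a_1$ and $\{f,g\}=\nabla f\wedge\nabla g$. The outer normal is $\mathbf n$. A \emph{rigid motion} is a field $c_0+c_1x^\perp$ with $c_0\in\R^2$, $c_1\in\R$.
\item $\Sy\phi=\frac12(\nabla\phi+\nabla\phi^{\mathsf T})$ is the strain; it is trace-free if $\diver\phi=0$. We put
\[
q_\phi(a,c):=\int_Da\cdot(\Sy\phi)c\,\dd x,\qquad q_\phi(a):=q_\phi(a,a),
\]
and $Q(a,c):=B(a+c)-B(a)-B(c)$. For $a,c\in L^4_\sigma$ and $\phi\in U$,
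\[
\langle B(a),\phi\rangle=-q_\phi(a),\qquad\langle Q(a,c),\phi\rangle=-2q_\phi(a,c).
\]
\item $\Xi$ is the Banach space of continuous paths on $[0,1]$ that start at $0$ and take values in the closure of $H_J$ in $U$. Its dense subspace $\Gamma$ consists of the smooth paths with values in finite-dimensional subspaces of $H_J$. The law $\W$ of $\sum b_j\beta_je_j$ has full support in $\Xi$. The solution of \eqref{NS} with initial state $u$ and $\eta=\partial_t\xi$ is $\Phi_t(u,\xi)$, and $\Phi:=\Phi_1$.
\end{itemize}
We often use that the gradient of an $H^1$ function vanishes almost everywhere on its zero set.

\section{High-frequency analysis}\label{sHF}

Let
\[
\cN_J:=\{\phi\in U: q_\phi(a)\ge0\ \text{for all }a\in H_J\}.
\]
The proof of the LDP uses the set $J$ only through the following property.

\medskip
\noindent\textbf{Condition (G).} \emph{There is a Lipschitz function $m:D\to[0,1]$, compactly supported in $D$ and equal to $1$ on a disc, such that every $\phi\in\cN_J$ coincides with a rigid motion $\phi_0$ almost everywhere on $\{\nabla m\ne0\}$.}

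\begin{proposition}\label{pG}
If $\bar d(J)>1/2$, then Condition {\rm(G)} holds.
\end{proposition}

\begin{proposition}\label{pR}
For the random set of Theorem~\ref{MT3}, almost surely $\cN_J=\{0\}$. In particular, Condition {\rm(G)} holds.
\end{proposition}

\subsection{A rank estimate}

Fix $\theta\in(0,1)$. For large $n$, put
\[
I_n=\{j:\theta n<j\le n\},\quad N=\#I_n,\quad k=\sqrt{\alpha_n},\quad\A=\{v\in\R^2:\theta<|v|^2<1\}.
\]
Weyl's law for the Stokes operator \cite{Met78} states that $\alpha_n\sim4\pi n/|D|$. Hence $N\sim|D||\A|k^2/4\pi^2$.

Let $P_n$ and $P$ be the orthogonal projections in $L^2(D;\C^2)$ onto the spans of the $e_j$ with $j\in I_n$ and $j\in I_n\cap J$, respectively. For $\phi\in U$, define a self-adjoint operator and a function by
\[
T_\phi:=P_n(\Sy\phi)P_n,\qquad s_\phi(x,v):=\hat v^\perp\cdot\Sy\phi(x)\hat v^\perp,\quad \hat v=v/|v|.
\]
Agmon's inequality $\|u\|_\infty^2\le C\|u\|\|Lu\|$, applied on the span of $e_1,\dots,e_n$, gives $\sum_{j\le n}|e_j(x)|^2\le C\alpha_n$. Therefore the Hilbert--Schmidt norm satisfies
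\begin{equation}\label{HS}
\|T_\phi\|_{HS}^2\le CN\|\phi\|_1^2.
\end{equation}

\begin{lemma}\label{lTr}
If $\phi\in\cN_J$, then the trace norm of $PT_\phi P$ is $o(N)$.
\end{lemma}
\begin{proof}
The operator is non-negative, so its trace norm is $\sum_{j\in I_n\cap J}q_\phi(e_j)$. By \eqref{HS}, this sum changes by at most $CN\|\phi-\phi'\|_1$ when $\phi$ is replaced by $\phi'$. Since $\cD$ is dense in $U$, it suffices to show that $q_\phi(e_j)\to0$ for each $\phi\in\cD$.

Write $e=e_j$, $\alpha=\alpha_j$ and $\omega=\curl e$. Then $\alpha e=-\nabla^\perp\omega+\nabla p$, where $p$ is harmonic and $\|\nabla p\|\le C\alpha$. Also $-\Delta\omega=\alpha\omega$ and $\|\omega\|=\sqrt\alpha$. As $\int\omega\,\phi\cdot\nabla\omega=0$, we get
\[
q_\phi(e)=-\int\omega\,e^\perp\cdot\phi=-\frac1\alpha\int\omega\,\phi\cdot\nabla^\perp p=\frac1{\alpha^2}\int\omega\,\Delta(\phi\cdot\nabla^\perp p).
\]
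Interior estimates for $p$ show that this is $O(\alpha^{-1/2})$.
\end{proof}

Next we diagonalize $T_\phi$ approximately by wave packets. Tile the plane by squares $\mathsf Q$ of side $\ell=k^{-1/4}$, with centres $x_{\mathsf Q}$. For $\mathsf Q\subset D$ and non-zero $v\in\frac{2\pi}{k\ell}\mathbb Z^2$, set
\[
f_{\mathsf Q,v}:=\ell^{-1}\mathbf 1_{\mathsf Q}\,e^{ikv\cdot x}\,\hat v^\perp.
\]
These fields are orthonormal. The points $(x_{\mathsf Q},v)$ lie on a lattice whose mesh tends to $0$ and whose cells have volume
\begin{equation}\label{cell}
4\pi^2k^{-2}\sim|D||\A|/N.
\end{equation}
Let $U_t=e^{-itL/2k}$, extended by the identity on the orthogonal complement of $H$. For $\tau>0$, let $D_\tau=\{x\in D:\dist(x,\partial D)>2\tau\}$.

\begin{lemma}\label{lWP}
Let $\phi\in\cD$ and $|t|\le\tau$. Uniformly for $(x_{\mathsf Q},v)$ in compact subsets of $D_\tau\times\A$,
\[
\big\|U_t^*T_\phi U_tf_{\mathsf Q,v}-s_\phi(x_{\mathsf Q}+tv,v)f_{\mathsf Q,v}\big\|\to0\qquad\text{as }n\to\infty.
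\]
\end{lemma}
\begin{proof}
Take $\vartheta\in C_c^\infty(\mathsf Q)$ equal to $1$ outside a layer of width $k^{-1/3}$, with $|\nabla^j\vartheta|\le C_jk^{j/3}$. Put
\[
G_t=(i\ell k|v|)^{-1}\,\vartheta(x-tv)\,e^{ikv\cdot x-itk|v|^2/2},\qquad g_t=\nabla^\perp G_t.
\]
Then $g_t$ is smooth, divergence-free and compactly supported in $D$. Direct computation gives $\|g_0-f_{\mathsf Q,v}\|\to0$ and
\[
\Big\|i\partial_tg_t-\frac1{2k}Lg_t\Big\|\le Ck^{-1/3},\qquad\|(L-k^2|v|^2)g_t\|\le Ck^{4/3}.
\]
The first bound yields $U_tg_0=g_t+o(1)$. The second yields $P_ng_t=g_t+o(1)$, because the $\alpha_j$ with $j\notin I_n$ are at distance at least $ck^2$ from $k^2|v|^2$.

Up to $o(1)$ in $L^2$, the fields $g_t$ and $\nabla G_t$ equal the same scalar function times $\hat v^\perp$ and $\hat v$, respectively. Freezing $\Sy\phi$ at $x_{\mathsf Q}+tv$, we obtain
\[
(\Sy\phi)g_t=s_\phi(x_{\mathsf Q}+tv,v)g_t+c\,\nabla G_t+o(1)
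\]
with a bounded constant $c$. Since $P_n\nabla G_t=0$ and the operators $T_\phi$ are bounded uniformly in $n$, the lemma follows.
\end{proof}

\begin{lemma}\label{lRank}
Suppose that $\#(I_n\cap J)/N\to\delta$ along a subsequence. Let $\phi_1,\dots,\phi_l\in\cN_J$, $t_i\in[-\tau,\tau]$ and $c_i\in\R$. Define $s(x,v)=\sum_ic_is_{\phi_i}(x+t_iv,v)$ on $D_\tau\times\A$. Then
\[
|\{s\ne0\}|\le2(1-\delta)|D||\A|.
\]
\end{lemma}
\begin{proof}
Let $T=\sum_ic_iU_{t_i}^*T_{\phi_i}U_{t_i}$. Since $P$ commutes with $U_t$, Lemma~\ref{lTr} shows that $PTP$ has trace norm $o(N)$. Moreover,
\[
T-PTP=(P_n-P)T+PT(P_n-P)
\]
has rank at most $(2(1-\delta)+o(1))N$.

Fix $\eps,r>0$. Replace each $\phi_i$ by an element of $\cD$ at distance less than $\eps$ in $U$, and denote the resulting operator and function by $T'$ and $s'$. Then $\|T-T'\|_{HS}^2\le C\eps^2N$ and $\|s-s'\|_{L^2}\le C\eps$. By the min-max principle, the spectral projection $\mathsf E$ of $T'$ associated with $\{z\in\R:|z|>2r\}$ has rank at most
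\[
\big(2(1-\delta)+C\eps^2r^{-2}+o(1)\big)N.
\]
Lemma~\ref{lWP} gives $\|\mathsf Ef_{\mathsf Q,v}\|\to1$ uniformly for $(x_{\mathsf Q},v)$ in compact subsets of the open set $\{|s'|>3r\}$. By orthonormality, $\sum\|\mathsf Ef_{\mathsf Q,v}\|^2$ is at most the rank of $\mathsf E$. Counting lattice points with \eqref{cell}, we find
\[
|\{|s|>4r\}|\le|\{|s'|>3r\}|+C\eps^2r^{-2}\le2(1-\delta)|D||\A|+C\eps^2r^{-2}.
\]
Let $\eps\to0$ and then $r\to0$.
\end{proof}

\subsection{Construction of the grid}

\begin{proof}[Proof of Proposition~\ref{pG}]
Choose $\theta\in(0,1)$ and a subsequence along which $\#(I_n\cap J)/N\to\delta>1/2$. Fix $\tau>0$ so small that $|D_\tau|>2(1-\delta)|D|$.

\smallskip
\noindent\textit{Step 1: Segments.} Let $(\phi_i,t_i)_{i\ge1}$ be dense in $\cN_J\times[-\tau,\tau]$, and put $s_i(x,v)=s_{\phi_i}(x+t_iv,v)$. By Fubini's theorem, for almost every $c\in\R^l$ the zero set of $\sum_{i\le l}c_is_i$ is the common zero set of $s_1,\dots,s_l$, up to a null set. Letting $l\to\infty$ in Lemma~\ref{lRank}, we see that
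\[
\Sigma:=\{(x,v)\in D_\tau\times\A: s_i(x,v)=0\text{ for all }i\}
\]
has positive measure. By continuity in $L^2$, we have $s_\phi(x+tv,v)=0$ almost everywhere on $\Sigma$ for every $\phi\in\cN_J$ and $|t|\le\tau$.

Let $Z$ be the common zero set of the $\Sy\phi_i$. Then $\Sy\phi=0$ almost everywhere on $Z$ for all $\phi\in\cN_J$. If $y\notin Z$, the $s_{\phi_i}(y,v)$ can all vanish only for finitely many directions $\hat v$. Hence, for each $t$, we have $x+tv\in Z$ for almost every $(x,v)\in\Sigma$. After removing a null set from $\Sigma$, we may assume that for each $(x,v)\in\Sigma$, almost every point of the segment $x+[-\tau,\tau]v$ lies in $Z$.

\smallskip
\noindent\textit{Step 2: The cut-off.} Write $\Sigma_v=\{x:(x,v)\in\Sigma\}$. Since $\iint|\Sigma_{v_1}\cap\Sigma_{v_2}|\,\dd v_1\dd v_2>0$, there are linearly independent $v_1,v_2$ with $|\Sigma_{v_1}\cap\Sigma_{v_2}|>0$. Use the coordinates $x=y_1v_1+y_2v_2$. Choose a box $Y_1\times Y_2$, with sides shorter than $\tau$, that meets this intersection in positive measure. The box is relatively compact in $D$. By Step 1, there are sets $A_i\subset Y_i$ of positive measure such that the grid
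\[
\mathcal G=(Y_1\times A_2)\cup(A_1\times Y_2)
\]
is contained in $Z$ up to a null set.

Take two compact subsets of $A_i$ of positive measure, one strictly to the left of the other. Let $m_i$ be the primitive of the difference of their normalized indicator functions. Then $m_i$ is Lipschitz, has compact support, takes values in $[0,1]$ and equals $1$ on an interval. The gradient of $m=m_1(y_1)m_2(y_2)$ vanishes almost everywhere outside $\mathcal G$.

\smallskip
\noindent\textit{Step 3: Rigidity.} Let $\phi\in\cN_J$ and $p_i=\phi\cdot v_i$. Almost everywhere on $\mathcal G$,
\[
\partial_{y_1}p_1=\partial_{y_2}p_2=\partial_{y_2}p_1+\partial_{y_1}p_2=0.
\]
For each $t$, the $H^1$ function $p_1(y_1+t,y_2)-p_1(y_1,y_2)$ therefore vanishes for $y_2\in A_2$ wherever it is defined in the box, and so does its gradient. Thus $\partial_{y_2}p_1$ depends only on $y_2$ on $Y_1\times A_2$. In the same way, $\partial_{y_1}p_2$ depends only on $y_1$ on $A_1\times Y_2$. Comparing the two on $A_1\times A_2$, we see that both are constant. So $\nabla\phi$ is a constant antisymmetric matrix on $\mathcal G$.

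After subtracting a rotation, $\phi$ is constant along almost every line of the grid. These lines cross, so the constants agree.
\end{proof}

\subsection{Random sets of modes}

\begin{proof}[Proof of Proposition~\ref{pR}]
Take $\theta=1/2$ and $n=2^l$. Let $\varphi\in\cD$. Lemma~\ref{lWP} with $t=0$ and $\tau$ small, together with \eqref{cell}, gives
\[
\liminf N^{-1}\|T_\varphi\|_{HS}^2\ge\frac1{|D||\A|}\int_{D\times\A}s_\varphi^2=c\|\varphi\|_1^2,\qquad c=c(D)>0.
\]
The random variable $\|PT_\varphi P\|_{HS}^2=\sum_{i,j\in I_n\cap J}q_\varphi(e_i,e_j)^2$ has mean at least $p^2\|T_\varphi\|_{HS}^2$. Adding or removing one index changes it by at most $2\|\Sy\varphi\|_\infty^2$, so its variance is $O(N)$ by the Efron--Stein inequality. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{rand}
\liminf N^{-1}\|PT_\varphi P\|_{HS}^2\ge cp^2\|\varphi\|_1^2
\end{equation}
for all $\varphi$ in a countable subset of $\cD$ that is dense in $U$.

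For such $J$ and $\phi\in\cN_J$, Lemma~\ref{lTr} and \eqref{HS} give
\[
\|PT_\varphi P\|_{HS}^2=\Tr(PT_\varphi PT_{\varphi-\phi})+\Tr(T_\varphi PT_\phi P)\le CN\|\varphi\|_1\|\varphi-\phi\|_1+o(N).
\]
Comparing with \eqref{rand} and letting $\varphi\to\phi$, we get $\phi=0$.
\end{proof}

\section{Approximate controllability}\label{sAC}

\begin{proposition}\label{pAC}
Assume Condition {\rm(G)}. For all $R,r>0$ and every compact $K\subset H$,
\[
\inf_{\|u\|\le R,\ \hat u\in K}\PP_u\{\|u_1-\hat u\|<r\}>0.
\]
\end{proposition}

\subsection{Admissible forces}

Let $u(t;u_0,f)$ be the solution of \eqref{NS} with $\eta$ replaced by $f\in L^2(0,T;U^*)$. Let $\cA_T(u_0)$ be the closure in $H$ of the states $u(T;u_0,f)$, where $f$ is piecewise constant with values in $H_J$. Define the set of admissible constant forces by
\[
\cK:=\{f\in U^*: u(T;u_0,f)\in\cA_T(u_0)\text{ for all }u_0\in H,\ T>0\}.
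\]

\begin{lemma}\label{lK}
The set $\cK$ is closed and convex and contains $H_J$. Piecewise constant or continuous controls with values in $\cK$ lead from $u_0$ into $\cA_T(u_0)$. If $\zeta\in L^4_\sigma$ and $\R\zeta\subset\cK$, then $-\frac12B(\zeta)\in\cK$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lA}, $\cK$ is closed, and $\cA_{T'}(u_1)\subset\cA_{T+T'}(u_0)$ whenever $u_1\in\cA_T(u_0)$. This proves the second assertion.

To show that $f\in\cK$, it is enough to exhibit $u(T;u_0,f)$, for all $u_0$ and $T$, as a weak limit of a sequence in $\cA_T(u_0)$. Indeed, use this at time $T-\eps$ and then apply the zero control for time $\eps$. This turns weak convergence into strong convergence, and we let $\eps\to0$. Fast switching between two forces now proves convexity.

For the last assertion, take the control $\Omega\cos(\Omega t)\zeta$ with $\Omega T\in2\pi\mathbb N$ and $\Omega\to\infty$. The solution of the Stokes system with this force and zero initial state is
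\[
z(t)=\Re\big[\Omega(i\Omega+L)^{-1}(e^{i\Omega t}-e^{-tL})\zeta\big].
\]
By Giga's theorem \cite{Gig81}, $-L$ generates a bounded analytic $C_0$-semigroup on $L^4_\sigma$. Hence $\Omega(i\Omega+L)^{-1}\to-i$ strongly in that space, and
\[
z-\zeta\sin\Omega t\to0\qquad\text{in }C([0,T];L^4).
\]
The difference $v=u-z$ solves $\partial_tv+Lv+B(v+z)=h$. The energy estimate bounds it in $L^2(0,T;U)\cap H^1(0,T;U^*)$, since $z$ is bounded in $L^4((0,T)\times D)$. Along a subsequence, $v$ converges weakly in that space and strongly in $L^2(0,T;L^4)$. Moreover, $z\rightharpoonup0$ in $L^4$ and $z\otimes z\rightharpoonup\frac12\zeta\otimes\zeta$ in $L^2$ on $(0,T)\times D$. So the limit of $v$ is $u(\cdot;u_0,-\frac12B(\zeta))$. Since $z(T)\to0$, the states $u(T)$ converge weakly to the value of this limit at time $T$.
\end{proof}

Put
\[
\cN:=\Big\{\phi\in U:\inf_{f\in\cK}\langle f,\phi\rangle>-\infty\Big\},\qquad E:=\{\zeta\in L^4_\sigma:\langle\zeta,\phi\rangle=0\ \ \forall\phi\in\cN\}.
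\]
Clearly $H_J\subset E$. Since $0\in\cK$, the Hahn--Banach theorem gives $E\subset\cK$. By Lemma~\ref{lK}, $-tB(\zeta)\in\cK$ for all $\zeta\in E$ and $t\ge0$. Thus
\begin{equation}\label{pos}
q_\phi(\zeta)\ge0\qquad\text{for all }\phi\in\cN,\ \zeta\in E.
\end{equation}
In particular, $\cN\subset\cN_J$.

\subsection{Saturation}

\begin{lemma}\label{lSat}
Suppose that $J\neq\emptyset$. Let $m:D\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on an open disc $V$. Assume that each $\phi\in\cN$ equals a rigid motion $\phi_0$ almost everywhere on $\{\nabla m\ne0\}$. Then $\phi=\phi_0$ almost everywhere on $\{m\ne1\}$.
\end{lemma}
\begin{proof}
Put $\mu=1-m$ and $\tp=\phi-\phi_0$. Both $\tp$ and $\nabla\tp$ vanish almost everywhere on $\{\nabla\mu\ne0\}$. Hence, for $l\ge1$, the field $\mu^l\tp$ is in $H^1$, is divergence-free, vanishes on $V$, and satisfies
\begin{equation}\label{comm}
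\Sy(\mu^l\tp)=\mu^l\Sy\phi,\qquad\mu^l\tp|_{\partial D}=-\phi_0.
\end{equation}

\noindent\textit{Step 1: Potential flows.} Let $x_0$ be the centre of $V$. Let $\hat D$ be the Schottky double of $D$. It is a compact Riemann surface with an antiholomorphic involution $\iota$ whose fixed set is $\partial D$. Its boundary charts are smooth on $\bar D$ by the Kellogg--Warschawski theorem.

Consider the meromorphic functions on $\hat D$ with poles only at $x_0$ and $\iota x_0$, of order at most $d$. By the Riemann--Roch theorem, for large $d$ they separate points and tangent vectors away from the poles. This space is invariant under $w\mapsto\overline{w\circ\iota}$, so it has a basis $w_1,\dots,w_s$ of functions fixed by this map. We obtain an injective holomorphic immersion
\begin{equation}\label{emb}
W=(w_1,\dots,w_s):\hat D\setminus\{x_0,\iota x_0\}\to\C^s,\qquad W\circ\iota=\overline W.
\end{equation}
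Let $\cR$ be the algebra of polynomials in $w_1,\dots,w_s$ with real coefficients. Its elements are real on $\partial D$.

For $w\in\cR$, put
\[
\psi=\Im w,\qquad a=\nabla^\perp\psi=-\nabla\Re w,\qquad\zeta_w=\nabla^\perp(\mu\psi)\in H\cap L^\infty.
\]
Then $\zeta_w=\mu a$ almost everywhere on $\{\nabla\mu=0\}$. Integration by parts gives
\begin{equation}\label{pair}
\langle\zeta_w,\tp\rangle=\int_Da\cdot\mu\tp=\int_{\partial D}(\Re w)\,\phi_0\cdot\mathbf n.
\end{equation}
Let $g$ be either $a$ or an element of $H\cap H^1$. Since $\curl a=0$, we have $a\cdot\nabla g+g\cdot\nabla a=\nabla(a\cdot g)-(\curl g)\nabla\psi$. Both $a$ and $g$ are tangent to $\partial D$, so
\begin{equation}\label{ibp}
2q_{\mu^l\tp}(a,g)=\int_{\partial D}(a\cdot g)\,\phi_0\cdot\mathbf n+\int_D\mu^l(\curl g)\,\nabla\psi\cdot\tp.
\end{equation}
In particular, by \eqref{comm},
\begin{equation}\label{qz}
q_\phi(\zeta_w)=q_{\mu^2\tp}(a)=\frac12\int_{\partial D}|a|^2\,\phi_0\cdot\mathbf n.
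\end{equation}

\noindent\textit{Step 2: The field $\phi_0$ is tangent to $\partial D$.} By \eqref{pair}, $\langle\zeta_w,\phi\rangle$ is a bilinear function of $w$ and $\phi_0$. So $\zeta_w\in E$ for all $w$ in a subspace of $\cR$ of codimension at most $3$. On that subspace, the form \eqref{qz} is non-negative by \eqref{pos}.

On $\partial D$, $|a|$ is the modulus of the tangential derivative of $w$. By \eqref{emb}, the restrictions of the elements of $\cR$ are dense in $C^1(\partial D)$. Suppose that $\phi_0\cdot\mathbf n<0$ on an arc. Approximating four independent smooth functions supported in that arc, we find a four-dimensional subspace of $\cR$ on which \eqref{qz} is negative definite. This is impossible. Hence $\phi_0\cdot\mathbf n\ge0$. Its integral over $\partial D$ is zero, so $\phi_0\cdot\mathbf n=0$ and $\tp\in H$.

A non-zero translation is not tangent to $\partial D$. So the tangent rigid motions form a space of dimension at most one, on which $\curl$ is injective. Let $\zeta_*=\nabla^\perp m$. Then
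\[
\langle\zeta_*,\phi\rangle=-\curl\phi_0\int_Dm,\qquad(\Sy\phi)\zeta_*=0.
\]
It follows that the space $\tilde E=E+\R\zeta_*$ contains every $\zeta\in L^4_\sigma$ that is orthogonal to $\tp$ for all $\phi\in\cN$, and that $q_\phi\ge0$ on $\tilde E$. By \eqref{pair} and \eqref{qz}, $\zeta_w\in\tilde E$ and $q_\phi(\zeta_w)=0$ for every $w\in\cR$. The Cauchy--Schwarz inequality for $q_\phi$ gives
\begin{equation}\label{CS}
q_\phi(\zeta_w,g)=0\qquad\text{for all }w\in\cR,\ g\in\tilde E,\ \phi\in\cN.
\end{equation}

\noindent\textit{Step 3: Brackets.} Say that a smooth function $f$ on $\bar D\setminus\{x_0\}$ is \emph{attainable of order $l\ge0$} if there is $g\in\tilde E\cap H^1$ with $\curl g=\mu^lf$ almost everywhere on $\{\nabla\mu=0\}$. For $j\in J$, the function $\curl e_j$ is attainable of order $0$.

Let $f$ be attainable of order $l$. Since $q_\phi(\zeta_w,g)=q_{\mu\tp}(a,g)$, relations \eqref{ibp} and \eqref{CS} give
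\begin{equation}\label{br}
\int_D\mu^{l+1}f\,\nabla\psi\cdot\tp=0\qquad\text{for all }\psi\in\Im\cR,\ \phi\in\cN.
\end{equation}
Thus $\Pi(\mu^{l+1}f\nabla\psi)\in\tilde E\cap H^1$. Taking the curl, we see that $\{f,\psi\}$ is attainable of order $l+1$.

Apply \eqref{br} to $\{f,\psi\}$ and a second function $\psi'\in\Im\cR$, exchange $\psi$ and $\psi'$, and subtract. Because
\[
\{f,\psi\}\nabla\psi'-\{f,\psi'\}\nabla\psi=-\{\psi,\psi'\}\nabla f,
\]
we obtain
\begin{equation}\label{br2}
\int_DF\,\{\psi,\psi'\}=0,\qquad F:=\mu^{l+2}\,\tp\cdot\nabla f.
\end{equation}

\noindent\textit{Step 4: The function $F$ vanishes.} If $\psi=\Im w$ and $\psi'=\Im w'$, then $\Delta\Im(\bar ww')=-4\{\psi,\psi'\}$. Taking monomials for $w$ and $w'$ in \eqref{br2}, we get
\[
\int_DF\,\Delta(\Theta\circ W)=0
\]
for every real-valued polynomial $\Theta$ on $\C^s=\R^{2s}$ with $\Theta(\bar z)=-\Theta(z)$. Since $F=0$ on $V$, polynomial approximation in $C^2$ on compact sets extends this to all smooth $\Theta$ with the same symmetry.

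Let $V'$ be a smaller closed disc centred at $x_0$, and let $\vartheta\in C_c^\infty(D\setminus V')$. Extend $\vartheta$ to $\hat D$ as an odd function under $\iota$. By \eqref{emb}, outside $V'\cup\iota V'$ it equals $\Theta\circ W$ for some smooth $\Theta$, which we may antisymmetrize. Hence $\int F\Delta\vartheta=0$. So $F$ is harmonic in the connected set $D\setminus V'$. It vanishes on $V\setminus V'$, and therefore $F=0$.

\smallskip
\noindent\textit{Step 5: Conclusion.} Take $f=\curl e_j$ with $j\in J$. This function is analytic and non-constant in $D$, so $\nabla f\ne0$ almost everywhere. Apply Step 4 to the attainable functions $\{f,\psi\}$. As $\cR$ has a countable basis, for almost every $x$ with $\mu(x)\ne0$ we have
\[
\tp(x)\cdot\nabla\{f,\psi\}(x)=0\qquad\text{for all }\psi\in\Im\cR.
\]
By \eqref{emb}, complex polynomials in $W$ have arbitrary holomorphic $2$-jets at the two distinct points $x$ and $\iota x$. Taking real parts of the coefficients, we see that elements of $\cR$ have arbitrary holomorphic $2$-jets at $x$. So we can arrange that $\nabla\psi(x)=0$ and that $\nabla^2\psi(x)$ is any symmetric trace-free matrix. Then $\nabla\{f,\psi\}(x)=\nabla^2\psi(x)\nabla^\perp f(x)$ is an arbitrary vector. Hence $\tp(x)=0$.
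\end{proof}

\begin{proof}[Proof of Proposition~\ref{pAC}]
Condition (G) implies $J\ne\emptyset$, since otherwise $\cN_J=U$. Let $\phi\in\cN$. By Lemma~\ref{lSat}, $\phi=\phi_0$ outside the support of $m$. The boundary condition gives $\phi_0=0$. Now apply the lemma again, with a smooth cut-off supported in a small disc outside the support of $m$. We obtain $\phi=0$.

Thus $\cN=\{0\}$, and $\cK=U^*$ by the Hahn--Banach theorem. For $\hat u\in U$, the path $(1-t)e^{-tL}u_0+t\hat u$ solves \eqref{NS} with some control in $L^2(0,1;U^*)$. Approximating this control by piecewise constant ones gives $\cA_1(u_0)=H$.

Since $\W$ has full support, $\PP_u\{\|u_1-\hat u\|<r\}>0$ for all $u$ and $\hat u$. By Lemma~\ref{lA} and Fatou's lemma, this probability is lower semicontinuous on $\{\|u\|\le R\}\times K$, where the ball carries the weak topology. That set is compact, so the infimum is positive.
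\end{proof}

\section{Controllability of the linearized system}\label{sLC}

\begin{proposition}\label{pLC}
Assume Condition {\rm(G)}. There is a Borel set $\Xi_0\subset\Xi$ with $\W(\Xi_0)=1$ such that $D_\xi\Phi(u_0,\xi)\Gamma$ is dense in $H$ for all $u_0\in H$ and $\xi\in\Xi_0$.
\end{proposition}
\begin{proof}
Let $\Xi_0$ consist of the paths $\xi$ for which Lemma~\ref{lA}(d) holds and which have the usual quadratic variation along dyadic partitions. More precisely, for dyadic $t_1<t_2$ and $l\in J$, we require that the increments $\delta\xi$ over the dyadic partitions of $[t_1,t_2]$ satisfy
\begin{equation}\label{QV}
\sum\langle\delta\xi,e_l\rangle\,\delta\xi\to(t_2-t_1)b_l^2e_l\quad\text{in }H,\qquad\sum\|\delta\xi\|^2=O(1).
\end{equation}
Let $u(t)=\Phi_t(u_0,\xi)$, and let $\phi_1$ be orthogonal to $D_\xi\Phi(u_0,\xi)\Gamma$. Solve the adjoint problem
\begin{equation}\label{adj}
\partial_t\phi-L\phi+2\Pi\big((\Sy\phi)u\big)=0,\qquad\phi(1)=\phi_1.
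\end{equation}
Then $\int_0^1\langle\dot\chi,\phi\rangle\,\dd t=0$ for all $\chi\in\Gamma$, so $\phi(t)\perp H_J$ for all $t$. On compact subintervals of $(0,1)$, $u$ is bounded, so $\phi\in H^1(H)\cap L^2(H^2)\cap C(U)$ there.

\smallskip
\noindent\textit{Step 1: $\phi(t)\in\cN_J$.} Let $j,l\in J$. Testing \eqref{adj} against $e_j$ gives $q_{\phi(t)}(u(t),e_j)=0$ for $0<t<1$. Note that $|q_\varphi(u,e_j)|\le C_j\|u\|_1\|\varphi\|$ for $u,\varphi\in U$. Put $A(t)=\Pi((\Sy\phi(t))e_j)$, a continuous $H$-valued function. For $t<t'$ in a compact subinterval of $(0,1)$, we get
\[
|\langle A(t),\xi(t')-\xi(t)\rangle|\le C\|\phi(t')-\phi(t)\|+C\|(u-\xi)(t')-(u-\xi)(t)\|.
\]
Both $\phi$ and $u-\xi$ are in $H^1(H)$ there, so they have zero quadratic variation. Hence $\sum\langle A(t),\delta\xi\rangle\langle\delta\xi,e_l\rangle\to0$ along the dyadic partitions of any dyadic interval $[t_1,t_2]\subset(0,1)$. Approximating $A$ uniformly by step functions and using \eqref{QV}, we see that the same sums tend to $b_l^2\int_{t_1}^{t_2}\langle A,e_l\rangle\,\dd t$. Thus $q_{\phi(t)}(e_j,e_l)=0$ for all $t\in(0,1)$.

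\smallskip
\noindent\textit{Step 2: Cutting along the grid.} By Condition (G), $\phi(t)$ equals a rigid motion $\phi_0(t)$ on $\{\nabla m\ne0\}$. This set has positive measure, so $\phi_0$ is locally $H^1$ in time. Put $\tp=\phi-\phi_0$. By \eqref{adj},
\[
f:=\partial_t\tp+\Delta\tp+2(\Sy\tp)u=\nabla p-\partial_t\phi_0
\]
for some $p$. The field $\tp$ and all its derivatives appearing here vanish almost everywhere on $(0,1)\times\{\nabla m\ne0\}$, and hence so does $f$. Since $\curl f$ is constant in $x$ and $0=\int f\cdot\nabla^\perp m=-\curl f\int m$, we get $\curl f=0$. Consequently $\curl(mf)=\nabla m\wedge f=0$.

Multiplication by $m$ commutes with the first and second derivatives of $\tp$. So $y=m\tp$ is divergence-free, has the same Sobolev regularity as $\tp$, and satisfies
\[
\curl\big(\partial_ty+\Delta y+2(\Sy y)u\big)=0.
\]
The same is true of $y=(1-m)\tp$. Each of these two fields vanishes on a fixed disc for all $t$. By Lemma~\ref{lUC}, both vanish identically. Thus $\phi=\phi_0$, and the boundary condition gives $\phi=0$ on $(0,1)$. By continuity, $\phi_1=0$.
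\end{proof}

\section{Proofs of Theorems~\ref{MT1} and~\ref{MT3}}\label{sLDP}

In view of Propositions~\ref{pG} and~\ref{pR}, it suffices to prove the LDP under Condition (G). We write $X^T=C([0,T];H)$, and $\lambda_0$ for the law of $u_0$ under $\bl$.

\subsection{Exponential tightness and the upper bound}\label{sUB}

The argument here follows \cite{DV83} and needs no assumption on $J$. Let $\Psi$ be a bounded Borel function on $X^T$ with $\E_ue^\Psi\le1$ for all $u$. Then
\begin{equation}\label{JM}
\E_u\exp\Big(\frac1T\int_0^t\Psi(u_{[s,s+T]})\,\dd s\Big)\le1.
\end{equation}
To see this, write the exponent as the average over $r\in[0,T]$ of the sums over the times $s=r+jT\le t$. Then apply Jensen's inequality and the Markov property.

Fix $a,n\ge1$ with $n$ an integer. By \eqref{energy} with $\kappa\le\gamma$, there is $l_n$ such that, for all $\sigma\in\Lambda(\gamma,M)$ and $t>0$,
\[
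\PP_\sigma\Big\{\frac1t\int_0^t\mathbf 1_{\{\|u_s\|_1>l_n\}}\dd s>\frac1{2n}\Big\}\le Me^{-ant}.
\]
The set $\{\|u\|_1\le l_n\}$ is compact in $H$, and $u\mapsto\PP_u$ is continuous. So for any $A>0$ there is a compact $K_n\subset X^n$ with $\PP_u(K_n^c)\le e^{-A}$ on that set. Apply \eqref{JM} with $T=n$ and
\[
\Psi=A\,\mathbf 1_{\{\|u_0\|_1\le l_n\}}\mathbf 1_{K_n^c}-\log2.
\]
For large $A$, we obtain
\[
\PP_\sigma\big\{\bz_t\{u_{[0,n]}\notin K_n\}>1/n\big\}\le(M+1)e^{-ant}.
\]
The set of $\bl$ with $\bl\{u_{[0,n]}\notin K_n\}\le1/n$ for all $n$ is compact. Summing over $n$ shows that $\{\bz_t\}$ is exponentially tight, uniformly in $\sigma$.

It remains to prove \eqref{UB} locally. Suppose that $\bl$ is not shift-invariant. Then it has a neighbourhood that $\bz_t$ cannot enter for large $t$, because $|\int(F\circ\theta_r-F)\,\dd\bz_t|\le2r\|F\|_\infty/t$.

Suppose that $\bl$ is shift-invariant and $a<\bI(\bl)$. By Lemma~\ref{lB}(a) and the variational formula for relative entropy, there are $T$ and $\Psi_0\in C_b(X^T)$ with
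\[
\int\Psi_0\,\dd\bl-\log\E_{\lambda_0}e^{\Psi_0}>aT.
\]
The function $\Psi=\Psi_0-\log\E_{u_0}e^{\Psi_0}$ is bounded and continuous, and $\E_ue^\Psi=1$. By Jensen's inequality, $\{\bl':\int\Psi\,\dd\bl'>aT\}$ is a neighbourhood of $\bl$. By \eqref{JM}, $\bz_t$ lies in it with probability at most $e^{-at}$. A covering argument and exponential tightness now give \eqref{UB}.

\subsection{Shadowing of ergodic processes}

Let $F:X^T\to\R^d$ be bounded and Lipschitz, and put
\[
F_n:=\frac1n\int_0^{n-T}F(u_{[s,s+T]})\,\dd s.
\]

\begin{proposition}\label{pSh}
Assume Condition {\rm(G)}. Let $\bl$ be ergodic with $\bI(\bl)<\infty$, let $\bar F=\int F\,\dd\bl$, and let $\eps>0$. There is $R_*$ such that, for every $R>0$,
\[
\liminf_{n\to\infty}\frac1n\log\inf_{\|u\|\le R}\PP_u\big\{|F_n-\bar F|<\eps,\ \|u_n\|\le R_*\big\}\ge-\bI(\bl)-\eps.
\]
\end{proposition}
\begin{proof}
Choose $\rho\in(0,1/4)$ so small that
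\[
(1-3\rho)^{-1}\bI(\bl)+\mathsf h(\rho)<\bI(\bl)+\eps,
\]
where $\mathsf h(\rho)=-\rho\log\rho-(1-\rho)\log(1-\rho)$.

\smallskip
\noindent\textit{Step 1: Noise and energy under $\bl$.} By Lemma~\ref{lB}(a), $\bl$ is absolutely continuous with respect to $\PP_{\lambda_0}$ on each bounded time interval. Hence, $\bl$-almost surely, the paths
\[
\xi_k(t):=u_{k+t}-u_k+\int_k^{k+t}(Lu_s+B(u_s)-h)\,\dd s,\qquad0\le t\le1,
\]
belong to $\Xi_0$, and $u_{k+t}=\Phi_t(u_k,\xi_k)$. The sequence $(u_k,\xi_k)$ is stationary.

Let $Y_k$ be the positive part of $\|u_{k+1}\|^2+\int_k^{k+1}\|u_s\|_1^2\dd s-\|u_k\|^2$. By \eqref{energy}, $Y_0$ has an exponential moment under $\PP_{\lambda_0}$. By the entropy inequality, it is $\bl$-integrable. Since $\int_0^n\|u_s\|_1^2\dd s\le\|u_0\|^2+\sum_{k<n}Y_k$, the ergodic theorem shows that the variables
\[
g_k:=C_0\int_k^{k+1}\|u_s\|_1^2\,\dd s
\]
have a finite mean $\bar g$, and that $n^{-1}\sum_{k<n}g_k\to\bar g$ almost surely. Here $C_0$ is the constant in \eqref{lip}.

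\smallskip
\noindent\textit{Step 2: Local stabilization.} Put $a=2\bar g+4$. At each point of $H\times\Xi_0$, the operator $D_u\Phi$ is compact and $D_\xi\Phi\,\Gamma$ is dense, by Proposition~\ref{pLC}. So there is a bounded finite-rank operator $\mathsf R:H\to\Gamma$ with $\|D_u\Phi+D_\xi\Phi\,\mathsf R\|<e^{-a}$. Since $\Phi$ is $C^1$, this inequality persists in a neighbourhood of the point.

By separability and inner regularity, we find disjoint compact sets $K_1,\dots,K_l\subset H\times\Xi$, finite-rank operators $\mathsf R_1,\dots,\mathsf R_l$ and $r_0\in(0,1)$ such that
\begin{equation}\label{contr}
\|\Phi(u+w,\xi+\mathsf R_iw)-\Phi(u,\xi)\|\le e^{-a}\|w\|\qquad\text{for }(u,\xi)\in K_i,\ \|w\|\le r_0,
\end{equation}
and $\bl\{(u_0,\xi_0)\notin\bigcup K_i\}<\rho^2$. We decrease $r_0$ so that $2r_0\max\|\mathsf R_i\|$ is less than the distance between any two of the $K_i$.

Set $i_k=i$ if $(u_k,\xi_k)\in K_i$. If there is no such $i$, call $k$ \emph{bad} and set $i_k=0$. Put $\mathsf R_0=0$.

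\smallskip
\noindent\textit{Step 3: Typical paths.} By the ergodic theorem, the frequency of bad indices has a limit, whose mean is less than $\rho^2$. This limit is less than $\rho$ with probability at least $1-\rho$. So there are a compact $K_0\subset H$ and constants $C_*,R_*$ such that, for large $n$, the following event $\cE_n$ has $\bl$-probability at least $1-3\rho$:
\begin{gather*}
u_0\in K_0,\qquad\|u_n\|\le R_*-1,\qquad|F_n-\bar F|<\eps/2,\\
\#\{j<k: j\text{ is bad}\}\le\rho k+C_*,\quad\Big|\sum_{j<k}g_j-k\bar g\Big|\le\frac k8+C_*\quad\text{for all }k\le n.
\end{gather*}
The entropy inequality and Lemma~\ref{lB}(a) give
\[
-\bl(\cE_n)\log\PP_{\lambda_0}(\cE_n)\le n\bI(\bl)+\log2.
\]
Hence there is $u_*\in K_0$, depending on $n$, such that the set $\cE\subset\Xi^n$ of noises producing $\cE_n$ from $u_*$ satisfies
\begin{equation}\label{ent}
\W^{\otimes n}(\cE)\ge\exp\Big(-\frac{n\bI(\bl)+\log2}{1-3\rho}\Big).
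\end{equation}

\noindent\textit{Step 4: Shadowing.} Let $u_0=u_*$, and fix $u_0'$ with $\|u_0'-u_*\|<r_1$. For $(\xi_0,\dots,\xi_{n-1})\in\cE$, define recursively
\begin{equation}\label{rec}
w_k=u_k'-u_k,\qquad\xi_k'=\xi_k+\mathsf R_{i_k}w_k,\qquad u'_{k+t}=\Phi_t(u_k',\xi_k').
\end{equation}
As long as $\|w_k\|\le r_0$, \eqref{contr} and \eqref{lip} give $\|w_{k+1}\|\le e^{g_k-a}\|w_k\|$ if $k$ is not bad, and $\|w_{k+1}\|\le e^{g_k}\|w_k\|$ if it is. The definition of $\cE_n$ also implies $g_k\le k/4+C$. By induction and \eqref{lip}, if $r_1$ is small enough, independently of $n$, then
\begin{equation}\label{shadow}
\|w_k\|\le r_0e^{-k},\qquad\sup_{k\le s\le k+1}\|u_s'-u_s\|\le Ce^{-k/2}.
\end{equation}
So the path $u'$ satisfies $|F_n-\bar F|<\eps/2+C/n$ and $\|u_n'\|\le R_*$.

\smallskip
\noindent\textit{Step 5: Change of variables.} Let $\cE'$ be the image of $\cE$ under the map $(\xi_k)\mapsto(\xi_k')$. Split $\cE$ into sets $\cE_{\mathbf i}$ according to the itinerary $\mathbf i=(i_k)_{k<n}$.

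For fixed $\mathbf i$, \eqref{rec} defines a homeomorphism of $\Xi^n$. It translates $\xi_k$ by an element $\chi_k\in\Gamma$ that depends only on $\xi_0,\dots,\xi_{k-1}$. Let $\chi_k^j$ and $\xi_k^j$ be the coordinates along $e_j$. By the Cameron--Martin and Fubini theorems, the image $\cE_{\mathbf i}'$ of $\cE_{\mathbf i}$ has measure
\[
\int_{\cE_{\mathbf i}}\exp\Big(-\sum_{k<n}\sum_{j\in J}b_j^{-2}\int_0^1\Big(\dot\chi_k^j\,\dd\xi_k^j+\frac12|\dot\chi_k^j|^2\dd t\Big)\Big)\,\dd\W^{\otimes n}.
\]
The shifts $\chi_k$ lie in a fixed finite-dimensional space of smooth paths, and $\xi_k$ lies in a fixed compact set when $\chi_k\ne0$. After an integration by parts, the $k$th term in the exponent is therefore $O(\|w_k\|)$. By \eqref{shadow}, $\W^{\otimes n}(\cE_{\mathbf i}')\ge c\,\W^{\otimes n}(\cE_{\mathbf i})$, with $c>0$ independent of $n$.

A point of $\cE$ is determined by its image and its set of bad indices. Indeed, once $\xi_0,\dots,\xi_{k-1}$ are known, so are $u_k$ and $w_k$. If $k$ is not bad, then by the choice of $r_0$, the index $i_k$ is that of the set $K_i$ nearest to $(u_k,\xi_k')$. In either case $\xi_k$ is determined.

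There are at most $e^{n\mathsf h(\rho)+o(n)}$ possible sets of bad indices. This bounds the multiplicity of the map, and hence
\begin{equation}\label{mult}
\W^{\otimes n}(\cE')\ge e^{-n\mathsf h(\rho)-o(n)}\,\W^{\otimes n}(\cE).
\end{equation}

Finally, let $\|u\|\le R$. By Proposition~\ref{pAC}, the process started at $u$ is within $r_1$ of $u_*$ at time $1$ with a probability bounded below uniformly in $u$ and $n$. This extra unit of time changes $F_n$ by $O(1/n)$. The Markov property, \eqref{ent}, \eqref{mult} and the choice of $\rho$ complete the proof.
\end{proof}

\subsection{The lower bound}

Let $\bm G$ be open, let $\bl\in\bm G$ have finite entropy, and let $\eps>0$. By Lemma~\ref{lB}(c), $\bm G$ contains a finite convex combination $\bl'=\sum p_i\bl_i$ of ergodic measures, with $p_i>0$ and $\sum p_i\bI(\bl_i)\le\bI(\bl)+\eps$. Choose $T$, a bounded Lipschitz $F:X^T\to\R^d$ and $\eps'\in(0,\eps)$ such that $\bm G$ contains all $\bl''$ with $|\int F\,\dd\bl''-\int F\,\dd\bl'|<2\eps'$.

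There is a ball of $H$ that has measure at least $1/2$ for every $\sigma\in\Lambda(\gamma,M)$. Starting from this ball, apply Proposition~\ref{pSh} with $\eps'$ to the measures $\bl_i$, on consecutive intervals of lengths $\lfloor p_it\rfloor$. The radius $R_*$ of each interval serves as $R$ for the next. On the resulting event, $\bz_t\in\bm G$ for large $t$. By the Markov property, the left-hand side of \eqref{LB} is at least $-\bI(\bl)-2\eps$. This proves \eqref{LB}.

The function $\bI$ is lower semicontinuous. It is good because the lower bound and exponential tightness hold \cite[Lemma~1.2.18]{DZ10}. Theorems~\ref{MT1} and~\ref{MT3} are proved. \qed

\section{Proof of Theorem~\ref{MT2}}\label{sCE}

Let $D$ be the unit disc, with polar coordinates $(r,\varphi)$. Write $H=H^+\oplus H^-$, where $H^+$ and $H^-$ consist of the fields with even and odd stream functions, respectively. Both spaces are invariant under $L$. The map $B$ sends fields of either parity to even ones, and $Q$ sends a pair of opposite parities to an odd field. The modes of even angular number span $H^+$. So the solution issued from $0$ stays in $H^+$.

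The eigenvalues of angular number $l\ge0$ are the squares of the positive zeros of the Bessel function of order $l+1$. They are double for $l\ge1$. The number of these zeros below $\sqrt\alpha$ is $O(\sqrt\alpha)$, is non-increasing in $l$, and vanishes for $l>\sqrt\alpha$. Hence the even and odd counting functions differ by $O(\sqrt\alpha)$, and multiplicities are $O(\sqrt\alpha)$. By Weyl's law, $J$ has density $1/2$.

Invariance of $H^+$ does not by itself contradict the LDP. We must show that other solutions can stay away from $H^+$ at a finite exponential cost.

\subsection{Amplification of odd perturbations}

For $v\in H^+\cap L^\infty$, let $M_v(t)=e^{-t(L+Q(v,\cdot))}$, acting on $H^-$. These operators are compact for $t>0$. Let $\mathfrak M$ be the set of their finite products.

\begin{lemma}\label{lIn}
There is $v_*\in H^+\cap L^\infty$ such that $M_{v_*}(1)$ has an eigenvalue of modulus greater than $1$.
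\end{lemma}
\begin{proof}
We use the classical instability of an annular vortex \cite{MT67}, and add viscosity by a compact perturbation argument like that in \cite{ABC22}. Let $g=\Omega(r)x^\perp$ be the Lipschitz field with vorticity $\mathbf 1_{\{a<r<b\}}$, where $a=b/\sqrt3$. Then $\Omega(a)=0$ and $\Omega(b)=1/3$.

Consider the complex sector $H_3$ of fields $w=\nabla^\perp(\psi(r)e^{3i\varphi})$ with $\psi(1)=0$. On it,
\[
Q(g,w)=\Pi(3i\Omega w+2\Omega w^\perp)+\Pi(\Omega'w_rx^\perp)=:\mathsf Aw+\mathsf Kw.
\]
The operator $\mathsf A$ is bounded and skew-adjoint. The operator $\mathsf K$ is compact, since $w_r=-3i\psi e^{3i\varphi}/r$ and $\psi\in H^1(a,1)$.

Take $w$ with $\curl w=(\gamma_1\delta_a/a+\gamma_2\delta_b/b)e^{3i\varphi}$. With $\varrho=3^{-3/2}$, the Green function of the disc gives, as $b\to0$,
\[
\psi(a)=-\tfrac16(\gamma_1+\varrho\gamma_2)+O(b^6|\gamma|),\qquad\psi(b)=-\tfrac16(\varrho\gamma_1+\gamma_2)+O(b^6|\gamma|).
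\]
Also $\curl Q(g,w)=3i\Omega\curl w+w_r(\delta_a-\delta_b)$. So these fields form an invariant plane, on which $Q(g,\cdot)$ has the matrix
\[
\frac i2\begin{pmatrix}1&\varrho\\-\varrho&1\end{pmatrix}+O(b^6).
\]
The leading term has eigenvalues $(i\pm\varrho)/2$. Thus, for small $b$, $\mathsf A+\mathsf K$ has an eigenvalue $-z_0$ with $\Re z_0>0$.

For $\Re z>0$, the operators $(z+\eps L+\mathsf A)^{-1}$ have norm at most $1/\Re z$ and converge strongly to $(z+\mathsf A)^{-1}$ as $\eps\to0$. Hence $I+(z+\eps L+\mathsf A)^{-1}\mathsf K$ converges in norm, locally uniformly in $z$. The limit fails to be invertible at $z_0$, and by the analytic Fredholm theorem this point is isolated. By Rouch\'e's theorem for analytic Fredholm families, $z+\eps L+\mathsf A+\mathsf K$ has a kernel for some $z$ near $z_0$ when $\eps$ is small. Take $v_*=g/\eps$.
\end{proof}

\begin{lemma}\label{lIr}
For every non-zero $w\in H^-$, the set $\mathfrak Mw$ spans a dense subspace of $H^-$.
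\end{lemma}
\begin{proof}
Let $Y$ be its closed span, and suppose that $Y\ne H^-$. Both $Y$ and $H^-\ominus Y$ are invariant under $e^{-tL}$, so both are spanned by eigenfunctions of $L$. Let $y$ and $y'$ be eigenfunctions in these two spaces, respectively, and let $v,v'\in\cD\cap H^+$.

Differentiating $M_v(t)y\in Y$ at $t=0$ gives $Q(v,y)\in Y$. It follows that $q_{y'}(v',\cdot)$ vanishes on the eigenfunctions in $Y$, and by continuity on all of $Y$. In particular, $q_{y'}(v',Q(v,y))=0$.

Let $e$ be a unit vector, and let $\vartheta,\vartheta'\in C_c^\infty(D)$ be even and odd, respectively. Take
\[
v=k^{-1}\nabla^\perp(\vartheta\cos(ke\cdot x)),\qquad v'=k^{-1}\nabla^\perp(\vartheta'\sin(ke\cdot x)).
\]
Then $Q(v,y)=-k(y\cdot e)\vartheta\cos(ke\cdot x)e^\perp+O(1)$ in $L^2$, because the leading term is within $O(1)$ of an element of $\cD$. Dividing by $k$ and letting $k\to\infty$, we obtain
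\[
\int_D\vartheta\vartheta'\,(y\cdot e)\,e^\perp\cdot(\Sy y')e^\perp=0.
\]
The function $(y\cdot e)\,e^\perp\cdot(\Sy y')e^\perp$ is odd, so it vanishes for every $e$. Thus $\Sy y'=0$ wherever $y\ne0$. By analyticity $\Sy y'\equiv0$, so $y'=0$, a contradiction.
\end{proof}

Let $P_-$ be the orthogonal projection onto the lowest eigenspace of $L$ in $H^-$.

\begin{lemma}\label{lAm}
For every non-zero $w\in H^-$ and $\eps>0$, there is $\mathsf M\in\mathfrak M$, of total duration at least $1$, with $\|\mathsf Mw\|=\eps$ and $\|P_-\mathsf Mw\|>3\eps/4$.
\end{lemma}
\begin{proof}
Let $P^u$ be the spectral projection of $M_{v_*}(1)$ for the eigenvalues of modulus greater than $1$. It is non-zero and has finite rank. By Lemma~\ref{lIr}, $P^u\mathsf M_1w\ne0$ for some $\mathsf M_1\in\mathfrak M$. The vectors $w_n=M_{v_*}(n)\mathsf M_1w$ then grow exponentially, while $(I-P^u)w_n$ grows at most subexponentially. So, along a subsequence, $w_n/\|w_n\|$ converges to a unit vector $\bar w$.

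By Lemma~\ref{lIr} again, $P_-\mathsf M_2\bar w\ne0$ for some $\mathsf M_2\in\mathfrak M$. The vectors $y_n=\mathsf M_2w_n$ satisfy $\|y_n\|\to\infty$ and $\|P_-y_n\|\ge c\|y_n\|$ for large $n$. Choose $t_n$ with $\|e^{-t_nL}y_n\|=\eps$. Then $t_n\to\infty$, and the spectral gap gives $\|P_-e^{-t_nL}y_n\|\to\eps$.
\end{proof}

\subsection{Failure of the LDP}

Choose $\eps>0$ with $e^{4\gamma\eps^2}\le M$. Put $F(u)=\min(\|P_-u\|,1)$ and
\[
\mathcal B=\{\|u\|\le2\eps,\ \|P_-u\|\ge\eps/2\},\qquad\mathcal B^\circ=\{\|u\|<2\eps,\ \|P_-u\|>\eps/2\}.
\]
Let $u^0=v^0+w^0\in\mathcal B$, with $v^0\in H^+$ and $w^0\in H^-$. Lemma~\ref{lAm} gives $T\ge1$ and a piecewise constant even path $v$ such that the solution of
\[
\partial_tw+Lw+Q(v,w)=0,\qquad w(0)=w^0,
\]
satisfies $w(T)\in\mathcal B^\circ$. The state $w(T)$ depends continuously on $v\in L^4((0,T)\times D)$. So we may replace $v$ by an even path in $L^2(0,T;U)\cap H^1(0,T;U^*)$ with $v(0)=v^0$ and $v(T)=0$. Then $u=v+w$ solves \eqref{NS} with the even control
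\[
\partial_tv+Lv+B(v)+B(w)\in L^2(0,T;U^*).
\]
This control can be approximated by controls with values in $H_J$. Since $\W$ has full support and $F(u^0)>0$, there is $c>0$ such that
\[
\PP_{u^0}\Big\{u_T\in\mathcal B^\circ,\ \int_0^TF(u_s)\,\dd s>c\Big\}>0.
\]
By Lemma~\ref{lA}, this probability is weakly lower semicontinuous in $u^0\in\mathcal B$. The set $\mathcal B$ is weakly compact. So finitely many times $T$, one constant $c$ and one positive lower bound for the probability suffice for all $u^0\in\mathcal B$. Iterating by the strong Markov property, we find $c',C>0$ such that
\begin{equation}\label{stay}
\PP_{u}\Big\{\int F\,\dd\zeta_t\ge c'\Big\}\ge e^{-Ct}\qquad\text{for }u\in\mathcal B\text{ and large }t.
\end{equation}
On the other hand, $F$ vanishes on $H^+$, so
\begin{equation}\label{never}
\PP_0\Big\{\int F\,\dd\zeta_t>0\Big\}=0.
\end{equation}

The class $\Lambda(\gamma,M)$ contains $\delta_0$ and $\delta_u$ for $u\in\mathcal B$. Suppose that a uniform LDP holds at level 2 or 3. By \eqref{never}, its rate function is infinite on the open set where $F$ has positive mean. By \eqref{stay}, it is finite somewhere on the closed subset where this mean is at least $c'$. This is a contradiction.

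Finally, \eqref{UB} holds for every noise, by Section~\ref{sUB}. Together with \eqref{stay}, it gives $\bl$ with $\bI(\bl)<\infty$ and $\int F\,\dd\lambda_0>0$. By \eqref{never}, the lower bound with rate function $\bI$ fails for $\sigma=\delta_0$. \qed

\appendix
\section{A priori estimates}

The following facts are standard; see \cite[Chapter~2]{KS12} and \cite[Appendix~A]{Zha25}. They hold for any $J$.

\begin{lemma}\label{lA}
{\rm(a)} There is $K>0$ such that, for all small $\kappa>0$,
\begin{equation}\label{energy}
\E_u\exp\Big(\kappa\|u_t\|^2+\kappa\int_0^t\|u_s\|_1^2\,\dd s\Big)\le e^{\kappa\|u\|^2+Kt}.
\end{equation}

{\rm(b)} The solution of \eqref{NS}, as an element of $C([0,T];H)$, depends continuously on the initial state, on the noise path, and on a control in $L^2(0,T;U^*)$. For $t>0$, weak convergence of the initial states implies strong convergence of the states at time $t$. Weak convergence of the controls implies weak convergence of these states. The map $\Phi:H\times\Xi\to H$ is $C^1$, and $D_u\Phi$ is compact.

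{\rm(c)} There is $C_0>0$ such that, for $u(t)=\Phi_t(u_0,\xi)$, $w\in H$ and $\chi\in\Gamma$,
\begin{equation}\label{lip}
\sup_{t\le1}\|\Phi_t(u_0+w,\xi+\chi)-u(t)\|\le\Big(\|w\|+\int_0^1\|\dot\chi\|\,\dd t\Big)\exp\Big(C_0\int_0^1\|u\|_1^2\,\dd t\Big).
\end{equation}

{\rm(d)} For $\W$-almost every $\xi$, all $u_0\in H$ and all $t_1\in(0,1)$, the solution satisfies
\[
u\in C([t_1,1];U)\cap L^\infty((t_1,1)\times D),\qquad u-\xi\in H^1(t_1,1;H).
\]
\end{lemma}
\begin{proof}
Assertion (a) follows from It\^o's formula for $\|u_t\|^2$ and the exponential supermartingale. Assertion (b) follows from the energy estimate, the Aubin--Lions lemma and the implicit function theorem, applied to the equation for $u-\xi$. For (c), the difference $w(t)$ of the two solutions satisfies $\frac{\dd}{\dd t}\|w\|\le C_0\|u\|_1^2\|w\|+\|\dot\chi\|$, by Ladyzhenskaya's inequality.

For (d), let $z$ solve $\partial_tz+Lz=\partial_t\xi$ with $z(0)=0$. By \eqref{noise}, almost surely $z\in L^2(0,1;H^2)$ and $\xi\in C^{1/3}([0,1];U)$. The latter gives $z\in C([0,1];D(L^{3/4}))$. The $H^1$ estimate for $u-z$ yields $u\in C(U)\cap L^2(H^2)$ away from $t=0$, and hence $u-\xi\in H^1(H)$ there. Moreover, $B(u)$ is then bounded in $L^{3/2}$, and so in $D(L^{-1/6})$. By Duhamel's formula, $u-z$ is bounded in $D(L^{3/4})\subset L^\infty$ away from $t=0$.
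\end{proof}

\section{Basic properties of the Donsker--Varadhan entropy}

For shift-invariant $\bl$, put $\mathcal H(t,\bl)=\ent(\pi^*_{[0,t]}\bl\,|\,\pi^*_{[0,t]}\PP_{\lambda_0})$.

\begin{lemma}\label{lB}
{\rm(a)} We have $\mathcal H(t,\bl)\le t\bI(\bl)$, and $\mathcal H(t,\bl)/t\to\bI(\bl)$ as $t\to\infty$.

{\rm(b)} The function $\bI$ is lower semicontinuous, and it is affine on the shift-invariant measures.

{\rm(c)} If $\bI(\bl)<\infty$ and $\eps>0$, then every neighbourhood of $\bl$ contains a finite convex combination $\sum p_i\bl_i$ of ergodic measures with $\sum p_i\bI(\bl_i)\le\bI(\bl)+\eps$.
\end{lemma}
\begin{proof}
Assertions (a) and (b) are proved in \cite[Section~3]{DV83} and use only the Markov property and the continuity of $u\mapsto\PP_u$; see also \cite[Appendix~C]{Zha25}.

For (c), let $\varrho$ be the ergodic decomposition of $\bl$. Partition $\cP(X)$ into countably many Borel cells $A$ of small dual-Lipschitz diameter. Let $\bl_A$ be the barycentre of $\varrho$ on $A$. Since $\bI$ is affine and non-negative, $\sum\varrho(A)\bI(\bl_A)\le\bI(\bl)$. Let the diameters tend to zero. Lower semicontinuity and Fatou's lemma give $\int\bI\,\dd\varrho\le\bI(\bl)$. Now apply the law of large numbers to an independent sample from $\varrho$.
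\end{proof}

\section{Unique continuation}

The next lemma is a form of the theorem of Fabre and Lebeau \cite{FL96}. We include a proof of the version needed above.

\begin{lemma}\label{lUC}
Let $y\in H^1(t_1,t_2;L^2)\cap L^2(t_1,t_2;H^2)$ be divergence-free. Suppose that $\omega=\curl y$ satisfies
\[
\partial_t\omega+\Delta\omega=\diver F,\qquad|F|\le C|\nabla y|,
\]
in $(t_1,t_2)\times D$. If $y=0$ on $(t_1,t_2)\times V$ for some disc $V\Subset D$, then $y=0$.
\end{lemma}
\begin{proof}
Take $\eta^0\in C^2(\bar D)$, positive in $D$, zero on $\partial D$, with maximum $1$ and with all critical points in $V$. Put
\[
\rho=\frac{e^{\lambda(2+\eta^0)}}{(t-t_1)(t_2-t)},\qquad A=\frac{e^{4\lambda}}{(t-t_1)(t_2-t)}-\rho.
\]
We use the Carleman estimate of Imanuvilov and Yamamoto \cite{IY03}, in the form given in \cite[Lemma~2.1]{FG06}. Let $z\in C(L^2)\cap L^2(H_0^1)$ vanish on $(t_1,t_2)\times V$ and solve $\partial_tz+\Delta z=F_0+\diver F_1$ with $F_0,F_1\in L^2$. Then, for large $\lambda$ and $s\ge s(\lambda)$,
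\begin{equation}\label{C1}
s^3\lambda^4\iint e^{-2sA}\rho^3|z|^2\le C\iint e^{-2sA}\big(|F_0|^2+s^2\lambda^2\rho^2|F_1|^2\big),
\end{equation}
with $C$ independent of $s$ and $\lambda$.

We also need an elliptic estimate at each fixed time. Let $f\in H^1(D;\C)$ have compact support and vanish on $V$. Integration by parts gives $\int e^{2\Psi}|\bar\partial f|^2\ge\frac12\int e^{2\Psi}\Delta\Psi\,|f|^2$ for every real $\Psi\in C^2$. For $\Psi=-sA+\frac32\log\rho$ and large $\lambda$ and $s$, we have $\Delta\Psi\ge cs\lambda^2\rho$ outside $V$. Combining this with $\|\nabla g\|=2\|\bar\partial g\|$ for $g=e^{-sA}\rho f$, we get
\begin{equation}\label{C2}
\int e^{-2sA}\rho^2|\nabla f|^2\le C\int e^{-2sA}\big(\rho^2|\bar\partial f|^2+s^2\lambda^2\rho^4|f|^2\big)\le Cs\int e^{-2sA}\rho^3|\bar\partial f|^2.
\end{equation}

Let $\vartheta\in C_c^\infty(D)$ equal $1$ on $\{\eta^0\ge\eps\}$. Apply \eqref{C1} to $z=\vartheta\omega$. Apply \eqref{C2} to $f=\vartheta(y_1-iy_2)$, for which $2|\bar\partial f|\le|z|+C|\nabla\vartheta||y|$. Let $A_\eps$ be the minimum of $A$ over all times and all points with $\eta^0\le\eps$. The terms containing derivatives of $\vartheta$ are supported in that region, so
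\[
s^2\lambda^4\iint e^{-2sA}\rho^2|\nabla f|^2\le Cs^2\lambda^2\iint e^{-2sA}\rho^2|\nabla f|^2+C_{\lambda,\eps,y}\,s^3e^{-2sA_\eps}.
\]
Fix $\lambda$ large enough to absorb the first term on the right, and let $s\to\infty$. Then $\nabla y=0$ on the open set $\{A<A_\eps\}$. This set contains $\{\bar t\}\times\{\eta^0>\eps\}$, where $\bar t=(t_1+t_2)/2$. Since $y\in C(H^1)$ and $\eps$ is arbitrary, $y(\bar t)$ is constant, and hence zero. The same argument applies on every subinterval of $(t_1,t_2)$.
\end{proof}

\end{document}
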